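\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exact reflectors and the inverse square law]{Exact solutions of the reflector problem\\ with the inverse square law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reflector problem with the inverse square law has an exact solution for every source and every compact target. No relation between the input and output energies is needed, and there is no overshooting. If the eccentricity of the supporting ellipsoids is restricted, an energy condition appears, and we find its best constant outside a range of very eccentric ellipsoids. In the far field the solution is unique. In the near field it is unique for small output energy under a mild condition on the source, and neither assumption can be omitted.
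\end{abstract}

\maketitle

\section{Introduction}

A point source at the origin $O$ of $\R^3$ radiates with intensity $f(x)$ in the direction $x\in S^2$. On a surface $\{\rho(x)x\}$ with outer unit normal $\nu$, the resulting irradiance decreases with the obliquity of the surface and with the square of its distance to $O$. Guti\'errez and Sabra \cite{GS} based a model for the design of reflectors on the corresponding measure
\begin{equation}\label{eq:mu}
\mu_\rho(A)=\int_A f(x)\,\frac{x\cdot\nu(x)}{\rho(x)^2}\,dx,\qquad A\subseteq S^2 .
\end{equation}
Let $\bar\Omega$ be the set of emitted directions, and let $\eta$ be a finite measure on a compact target $D$ with $0<|P|\le M$ for $P\in D$. Their problem is to find a reflector, supported at each point by an ellipsoid with foci $O$ and a point of $D$, such that
\begin{equation}\label{eq:super}
\mu_\rho(\tau_\rho(E))\ge \eta(E)\qquad\text{for every Borel set }E\subseteq D .
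\end{equation}
Here $\tau_\rho(E)$ is the set of directions reflected into $E$.

The main result of \cite{GS}, Theorem 5.1 there, produces such a reflector in a class $\mathcal A(\delta)$, $\delta>0$, in which the eccentricities are controlled. It assumes that $D$ is planar or countable and, with the best choice of the free parameter in that theorem, that
\begin{equation}\label{eq:GS}
M^2\eta(D)\le \frac{(R-1)^3}{R^5}\int f\,dx,\qquad R=R_\delta:=\frac{1+\delta+\sqrt{1+\delta^2}}{2}.
\end{equation}
The constant is at most $108/3125$, its value at $\delta=15/8$. Equality in \eqref{eq:super} is obtained only for sets that avoid a chosen point $P_0$. That point may be overshot, and in the discrete construction it always is \cite[Theorem 4.5]{GS}.

In this paper we remove the overshooting, the energy condition and the restriction on the target. We call a reflector a \emph{solution} if it satisfies \eqref{eq:super} and wastes nothing, that is,
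\begin{equation}\label{eq:total}
\mu_\rho(\bar\Omega)=\eta(D).
\end{equation}
We prove in Theorem \ref{thm:main} that \emph{a solution exists for all nonzero $f$ and $\eta$}, and that there is a largest one, which encloses every reflector satisfying \eqref{eq:super}. If $D$ is planar or countable, solutions satisfy \eqref{eq:super} with equality for all $E$. For other targets a ray may meet $D$ more than once, and its energy may be shared between the points it meets; by Remark \ref{rmk:sharing}, equality for all $E$ can then be impossible.

The classes $\mathcal A(\delta)$ remain of interest, because for large $\delta$ their members do not obstruct the reflected rays \cite[Subsection 3.1]{GS}. For $\delta\ge 1/\sqrt{24}$, Theorem \ref{thm:sharp} gives a solution in $\mathcal A(\delta)$ whenever
\begin{equation}\label{eq:K}
M^2\eta(D)\le K(\delta)\int f\,dx,\qquad K(\delta)=\left(\frac{R+\sqrt{R^2-1}}{2R^5}\right)^{1/2},
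\end{equation}
and shows that $K(\delta)$ cannot be increased, even if overshooting is allowed. For instance $K(15/8)\approx 0.157$, to be compared with $108/3125\approx0.035$. For $\delta<1/\sqrt{24}$ the constant $K(1/\sqrt{24})\approx 0.685$ is admissible, but we do not determine the best one.

Since the measure \eqref{eq:mu} fixes the size of the reflector, one may expect the solution to be unique. This is true in the far field, where we also dispense with the separation between incident and reflected directions assumed in \cite{GS}; see Theorem \ref{thm:far}. In the near field it is false in general. We prove uniqueness, for arbitrary targets, when $M^2\eta(D)$ is small and $f$ is, for example, bounded between positive constants on a Lipschitz domain (Theorem \ref{thm:unique}). It can fail at larger energies when $f$ is constant on a cap, and it fails at arbitrarily small energies for a generic integrable $f\ge1$ (Theorem \ref{thm:nonunique}).

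Sections \ref{sec:ell} and \ref{sec:refl} contain the facts about ellipsoids and reflectors that we use. In Section \ref{sec:disc} we solve a discrete problem in which, unlike in \cite{GS}, no ellipsoid is kept fixed. The passage to a general measure and the best constant are in Section \ref{sec:gen}. Uniqueness is the subject of Section \ref{sec:uniq}, and the far field that of Section \ref{sec:far}.

We close with related work. Without the weight in \eqref{eq:mu}, weak solutions were constructed in \cite{CO,W} for the far field and in \cite{KO} for the near field; for regularity see \cite{KW,GK}. That problem is a generated Jacobian equation \cite{T}, for which energy balance is a condition on the data and solutions come in families. Rankin \cite{Ra} showed that distinct sufficiently regular solutions of such equations cannot intersect; see also \cite{AT}. Those results do not cover a density depending on $\rho$ and its gradient. Densities of this kind also occur in refraction with loss of energy, where existence is likewise obtained from an excess of input energy \cite{GM,JS}. The use of plans and of the maximum of two solutions below parallels the theory of stable matchings \cite{DG,NS}. The smoothing in Lemma \ref{lem:key} is the entropic regularization used for the stability of optimal transport in \cite{KLM}; see also \cite{DM}. The far field comparison is a level set argument in the manner of Aleksandrov, close to the one for the $L_p$ dual Minkowski problem in \cite{LYZ}.

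\section{Ellipsoids}\label{sec:ell}

For $c>|P|>0$, the ellipsoid $\{X:|X|+|X-P|=c\}$ has polar radius
\begin{equation}\label{eq:ell}
\rho_{c,P}(x)=\frac{c^2-|P|^2}{2(c-x\cdot P)}=\frac{d}{1-\varepsilon\,x\cdot m},
\end{equation}
where $m=P/|P|$, $\varepsilon=|P|/c$ and $d=(c^2-|P|^2)/(2c)$. We call $d$ its \emph{parameter}; thus $c=d+\sqrt{d^2+|P|^2}$. We write $\nabla$ and $\Delta$ for the gradient and the Laplacian on $S^2$. For a positive Lipschitz function $\rho$ on $S^2$ we put
\[
\gamma:=x\cdot\nu=\frac{\rho}{\sqrt{\rho^2+|\nabla\rho|^2}} .
\]
On an ellipsoid $\gamma=\cos\theta$, where $2\theta$ is the angle of the triangle $OXP$ at $X=\rho(x)x$.

\begin{prop}\label{prop:ell}
The function $\rho=\rho_{c,P}$ has the following properties.
\begin{enumerate}
\item $\dfrac d2\le \dfrac{c-|P|}2\le\rho\le\dfrac{c+|P|}2\le d+|P|$, and $\rho(x)(1-x\cdot m)\le 2d$.
\item $\gamma^2=\dfrac{c^2-|P|^2}{4\rho(c-\rho)}=\dfrac{d}{2\rho(1-\rho/c)}$.
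\item $\partial_c\rho=\dfrac1{2\gamma^2}\ge\dfrac12$, and $\rho$ is concave in $c$.
\item There is an absolute constant $A$ such that, if $|P|\le1$ and $c\ge3$, then $|\nabla\rho|\le A$, $|\Delta\rho|\le A$ and $|\nabla\partial_c\rho|\le A\,\partial_c\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq:ell} and $1-\varepsilon s\ge(1-s)/2$ for $|s|\le 1$. Let $P^\perp=P-(x\cdot P)x$. Then
\begin{equation}\label{eq:grad}
\nabla\rho=\frac{\rho\,P^\perp}{c-x\cdot P},\qquad \frac1{\gamma^{2}}=1+\frac{|P^\perp|^2}{(c-x\cdot P)^2}.
\end{equation}
Eliminating $x\cdot P$ by means of \eqref{eq:ell} gives (2). Parts (3) and (4) follow by differentiating the identity
\[
2\rho=c+x\cdot P-\frac{|P^\perp|^2}{c-x\cdot P}.\qedhere
\]
\end{proof}

\section{Reflectors and reflector measures}\label{sec:refl}

Throughout, $f\in L^1(S^2)$ is nonnegative, $\|f\|_1>0$, and $\bar\Omega$ is the support of $f\,dx$. The measure $\eta$ is finite and nonzero, its support $D$ is compact, $O\notin D$, and $M\ge\max_D|P|$. Nothing is lost by working with supports: a reflector to $D$ is a reflector to any larger target, and \eqref{eq:rep} below extends it to all directions.

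\begin{defi}[\cite{KO,GS}]
A positive function $\rho$ on $\bar\Omega$ is a reflector if each $x_0\in\bar\Omega$ has a supporting ellipsoid with focus $P\in D$, that is, $\rho\le\rho_{c,P}$ in $\bar\Omega$ with equality at $x_0$. It belongs to $\mathcal A(\delta)$ if these ellipsoids can be chosen with $d\ge\delta M$. The set $\tau_\rho(E)$ consists of the points having a supporting ellipsoid with focus in $E$.
\end{defi}

The \emph{focal function} of a reflector is
\[
c_\rho(P)=\sup_{x\in\bar\Omega}\big(\rho(x)+|\rho(x)x-P|\big),\qquad P\in D .
\]
It is continuous, $c_\rho(P)>|P|$, and $\rho\le\rho_{c,P}$ in $\bar\Omega$ if and only if $c\ge c_\rho(P)$. Hence a supporting ellipsoid with focus $P$ has $c=c_\rho(P)$, and
\begin{equation}\label{eq:rep}
\rho=\min_{P\in D}\rho_{c_\rho(P),P}.
\end{equation}
We use \eqref{eq:rep} to extend $\rho$ to $S^2$, where it is the radial function of a convex body, and we write $d_\rho(P)$ for the parameter of $\rho_{c_\rho(P),P}$. The set
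\[
\Gamma_\rho=\{(x,P)\in\bar\Omega\times D:\ \rho(x)=\rho_{c_\rho(P),P}(x)\}
\]
is compact. So for Borel $E$ the set $\tau_\rho(E)$ is analytic, hence measurable. Where $\rho$ is differentiable, all its supporting ellipsoids share its normal. Since two Lipschitz functions have the same gradient a.e.\ on the set where they agree,
\begin{equation}\label{eq:local}
\mu_\rho=\mu_{\rho'}\quad\text{on }\{\rho=\rho'\}.
\end{equation}
Dilating the target and the reflector by $1/M$ multiplies $\mu_\rho$ by $M^2$. This will allow us to assume $M=1$.

A \emph{plan} for $\rho$ is a measure on $\Gamma_\rho$ with marginals $\mu_\rho$ and $\eta$. Strassen's theorem \cite[Theorem 11]{St} says that two finite measures of equal mass on compact metric spaces are the marginals of a measure on a given closed set if and only if the marriage condition holds, and for $\Gamma_\rho$ that condition is \eqref{eq:super}. Thus \emph{a reflector is a solution if and only if it has a plan}.

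The first assertion below is \cite[Lemma 3.2 and Remark 3.3]{GS}.

\begin{lem}\label{lem:planar}
If $D$ is planar or countable, then a.e.\ $x\in\bar\Omega$ has only one supporting ellipsoid. In this case every solution satisfies $\mu_\rho(\tau_\rho(E))=\eta(E)$ for all Borel sets $E\subseteq D$.
\end{lem}

\begin{proof}
Let $\rho$ be differentiable at $x$, with two supporting foci. Both lie on the ray reflected at $X=\rho(x)x$. If $D$ is countable, such $x$ lie on countably many great circles. If $D$ lies in a plane $\Pi$, then $X$ and the reflected ray lie in $\Pi$. When $O\in\Pi$, this puts $x$ on a great circle. When $O\notin\Pi$, the plane $\Pi$ is tangent to the reflector for a.e.\ $x$ with $X\in\Pi$, and then the reflected ray leaves $\Pi$. This proves the first assertion. It gives $\mu_\rho(\tau_\rho(E))+\mu_\rho(\tau_\rho(D\setminus E))=\mu_\rho(\bar\Omega)=\eta(D)$ for a solution, so \eqref{eq:super} is an equality.
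\end{proof}

\begin{remark}\label{rmk:sharing}\rm
As in \cite[Remark 3.4]{GS}, let $D$ consist of a sphere $S$ and its center $P_0$, with $\eta(\{P_0\})>0$. Let $\rho$ be any reflector, $x\in\tau_\rho(P_0)$ and $X=\rho(x)x$. After passing $P_0$, the reflected ray meets $S$ at a point $P$, and
$|Y|+|Y-P|\le c_\rho(P_0)+|P_0-P|=|X|+|X-P|$
for all $Y$ on the reflector. So $x\in\tau_\rho(P)$. Therefore $\tau_\rho(S)=\tau_\rho(D)$, and \eqref{eq:super} cannot be an equality for both $S$ and $D$.
\end{remark}

The next estimate is the reason why no energy condition is needed. Let
\[
\kappa=\frac18\min_{m\in S^2}\int f(x)(1-x\cdot m)^{5/2}\,dx>0 .
\]
By a \emph{compact family} we mean a nonempty compact set of pairs $(c,P)$ with $P\in D$ and $c>|P|$.

\begin{lem}\label{lem:energy}
Let $\rho$ be the minimum of the $\rho_{c,P}$ over a compact family, and let $d_*$ be the least parameter in the family. Then
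\[
\frac{d_*}2\le\rho\le d_*+M,\qquad \frac{\kappa}{d_*^2}\le\mu_\rho(\bar\Omega)\le\frac{4\|f\|_1}{d_*^2}.
\]
In particular, if $\mu_\rho(\bar\Omega)=\eta(D)$, then
\begin{equation}\label{eq:apriori}
d_*\ge\Big(\frac{\kappa}{\eta(D)}\Big)^{1/2},\qquad \frac12\Big(\frac{\kappa}{\eta(D)}\Big)^{1/2}\le\rho\le 2\Big(\frac{\|f\|_1}{\eta(D)}\Big)^{1/2}+M .
\end{equation}
\end{lem}

\begin{proof}
The bounds for $\rho$, and hence the upper bound for $\mu_\rho$, follow from Proposition \ref{prop:ell}(1). By Proposition \ref{prop:ell}(2), $\gamma^2\ge d_*/(2\rho)$ a.e. If $m$ is the axis of an ellipsoid of the family with parameter $d_*$, then $\rho(x)(1-x\cdot m)\le2d_*$. So $\gamma/\rho^2\ge(1-x\cdot m)^{5/2}/(8d_*^2)$ a.e.
\end{proof}

We also need two stability properties.

\begin{lem}\label{lem:compact}
Let $\rho_n$ be radial functions of convex bodies, bounded between two positive constants. Then a subsequence converges uniformly on $S^2$. If $\rho_n\to\rho$ uniformly, then $\mu_{\rho_n}\to\mu_\rho$ in total variation.
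\end{lem}

\begin{proof}
The gauges $|z|/\rho_n(z/|z|)$ are convex and uniformly Lipschitz in $\R^3$. The Arzel\`a--Ascoli theorem gives the subsequence. Gradients of a convergent sequence of convex functions converge a.e., and dominated convergence gives the second assertion.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\rho_n\to\rho$ be as in Lemma \ref{lem:compact}, and let $c_0\in C(D)$, $c_0(P)>|P|$. Let $\pi_n$ be measures on $\bar\Omega\times D$ with marginals $\mu_{\rho_n}$ and $\eta$. Suppose that for each $(x,P)\in\supp\pi_n$ there are $P'\in D$ and $c\ge c_0(P')$ such that $|P'-P|\le1/n$ and $\rho_{c,P'}$ supports $\rho_n$ at $x$. Then $\rho$ is a solution and $c_\rho\ge c_0$.
\end{lem}

\begin{proof}
Along a subsequence, $\pi_n$ converges weakly to a measure $\pi$ with marginals $\mu_\rho$ and $\eta$. Each $(x,P)\in\supp\pi$ is a limit of points $(x_n,P_n)\in\supp\pi_n$. The corresponding values of $c$ are at most $2\rho_n(x_n)+M$. In the limit we obtain $c\ge c_0(P)$ such that $\rho_{c,P}$ supports $\rho$ at $x$. The projections of $\supp\pi$ are $\bar\Omega$ and $D$. Hence $\rho$ is a reflector, $c_\rho\ge c_0$, and $\pi$ is a plan.
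\end{proof}

\section{Solution of a discrete problem}\label{sec:disc}

We divide the target into small pieces and move the ellipsoids of each piece together. The focal function is kept above a barrier, of one of two kinds.

\begin{defi}\label{def:barrier}
Let $c_0\in C(D)$ with $c_0(P)>|P|$. Put $\rho_0=\min_{P\in D}\rho_{c_0(P),P}$ and
\[
T_0(E)=\{x\in\bar\Omega:\rho_0(x)=\rho_{c_0(P),P}(x)\text{ for some }P\in E\}.
\]
We call $c_0$ a barrier if one of the following holds.
\begin{enumerate}
\item[(a)] $\mu_{\rho_0}(T_0(E))\ge\eta(E)$ for every compact $E\subseteq D$.
\item[(b)] $c_0(P)=d_0+\sqrt{d_0^2+|P|^2}$ for a constant $d_0>0$, and $\mu_\rho(\bar\Omega)\ge\eta(D)$ whenever $\rho$ is the minimum over a compact family with least parameter $d_0$.
\end{enumerate}
\end{defi}

Let $D_1,\dots,D_N$ be disjoint Borel subsets of $D$ with $g_i:=\eta(D_i)>0$ and $\sum g_i=\eta(D)$. For $t\in[0,\infty)^N$ define
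\[
r_i(x,t_i)=\min_{P\in\bar D_i}\rho_{c_0(P)+t_i,P}(x),\qquad \rho^t(x)=\min_{1\le i\le N}r_i(x,t_i),
\]
and the closed cells $C_i(t)=\{x\in\bar\Omega:\rho^t(x)=r_i(x,t_i)\}$. These may overlap in sets of positive measure. A \emph{division} at $t$ is a family of measurable functions $\chi_i\ge0$ on $\bar\Omega$ with $\sum\chi_i=1$ and $\chi_i=0$ outside $C_i(t)$.

\begin{prop}\label{prop:disc}
If $c_0$ is a barrier, there are $t\in[0,\infty)^N$ and a division at $t$ such that $\int\chi_i\,d\mu_{\rho^t}=g_i$ for all $1\le i\le N$.
\end{prop}

\begin{proof}
Let $Z(t)$ be the set of vectors $z=(\int\chi_i\,d\mu_{\rho^t})_{i}$ obtained from all divisions at $t$. It is nonempty and convex. The map $Z$ has closed graph. Indeed, let $t^k\to t$, and let $\chi^k$ be divisions at $t^k$ that converge weak-$*$ in $L^\infty$ to $\chi$. On a compact set disjoint from $C_i(t)$ we have $\chi_i^k=0$ for large $k$, so $\chi$ is a division at $t$ after modification on a null set. The integrals converge by Lemma \ref{lem:compact}.

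By Proposition \ref{prop:ell}(3),
\begin{equation}\label{eq:lift}
r_i(x,t_i)\ge\rho_0(x)+t_i/2 .
\end{equation}
Fix $T$ with $4\|f\|_1/T^2<\min g_i$. Let $p$ be the nearest point projection of $\R^N$ onto $[0,T]^N$, and let $B$ be a closed cube containing all the sets $Z(t)$. Kakutani's fixed point theorem applies to the map
\[
(t,z)\longmapsto\{p(t+z-g)\}\times Z(t)
\]
on $[0,T]^N\times B$. It yields $t$ and $z\in Z(t)$ such that $z_i\ge g_i$ if $t_i>0$, and $z_i\le g_i$ if $t_i<T$. If $t_i=T$, then \eqref{eq:lift} gives $z_i\le4\|f\|_1/T^2<g_i$, which is impossible. Therefore $z_i\le g_i$ for all $i$, with equality outside $I=\{i:t_i=0\}$. We may assume $I\ne\emptyset$.

In case (b), the family defining $\rho^t$ has least parameter $d_0$. So $\sum z_i=\mu_{\rho^t}(\bar\Omega)\ge\sum g_i$, and $z=g$.

In case (a), let $E=\bigcup_{i\in I}\bar D_i$. By \eqref{eq:lift}, on $T_0(E)$ we have $\rho^t=\rho_0$, and $\chi_j=0$ for $j\notin I$. Using \eqref{eq:local},
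\[
\sum_{i\in I}z_i\ge\mu_{\rho^t}(T_0(E))=\mu_{\rho_0}(T_0(E))\ge\eta(E)\ge\sum_{i\in I}g_i ,
\]
and again $z=g$.
\end{proof}

\section{Solution for a general measure}\label{sec:gen}

\begin{prop}\label{prop:barrier}
For every barrier $c_0$ there is a solution $\rho$ with $c_\rho\ge c_0$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:disc} with pieces of diameter at most $1/n$, and call the resulting reflector $\rho_n$. It satisfies \eqref{eq:apriori}. The measure
\[
\pi_n=\sum_i g_i^{-1}\,(\chi_i\,\mu_{\rho_n})\otimes(\eta|_{D_i})
\]
has marginals $\mu_{\rho_n}$ and $\eta$, and is supported in $\bigcup_iC_i(t)\times\bar D_i$. Lemmas \ref{lem:compact} and \ref{lem:limit} complete the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f\in L^1(S^2)$ be nonnegative with $\|f\|_1>0$, and let $\eta\neq0$ be a finite measure with compact support $D\subseteq\R^3\setminus\{O\}$. There is a reflector $\bar\rho$ such that
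\begin{enumerate}
\item $\mu_{\bar\rho}(\tau_{\bar\rho}(E))\ge\eta(E)$ for all Borel sets $E\subseteq D$, and $\mu_{\bar\rho}(\bar\Omega)=\eta(D)$;
\item if $D$ is planar or countable, then $\mu_{\bar\rho}(\tau_{\bar\rho}(E))=\eta(E)$ for all Borel sets $E\subseteq D$;
\item every reflector $\rho$ satisfying \eqref{eq:super} has $\rho\le\bar\rho$ in $\bar\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:energy}, $d_0=(\kappa/\eta(D))^{1/2}$ defines a barrier of type (b). So solutions exist. By \eqref{eq:apriori} and Lemmas \ref{lem:compact} and \ref{lem:limit}, they form a compact set for uniform convergence. Let $\bar\rho$ be a solution that maximizes $\int f\rho\,dx$. Then (1) holds, and (2) follows from Lemma \ref{lem:planar}.

To prove (3), let $\rho_1$ satisfy \eqref{eq:super}, and put $\rho_2=\bar\rho$. We claim that $c_0=\max(c_{\rho_1},c_{\rho_2})$ is a barrier of type (a). In the notation of Definition \ref{def:barrier}, $\rho_0\ge\max(\rho_1,\rho_2)$. Given a compact $E\subseteq D$, let
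\[
E_1=E\cap\{c_{\rho_1}\ge c_{\rho_2}\},\qquad E_2=E\setminus E_1 .
\]
If $P\in E_j$ and $x\in\tau_{\rho_j}(P)$, then $\rho_j(x)=\rho_{c_0(P),P}(x)\ge\rho_0(x)\ge\rho_j(x)$. Thus $\tau_{\rho_j}(E_j)\subseteq T_0(E)\cap\{\rho_0=\rho_j\}$. In particular $\rho_1\ge\rho_2$ on $\tau_{\rho_1}(E_1)$. On $\tau_{\rho_2}(E_2)$ we have $\rho_2>\rho_1$, because $\rho_{c,P}$ is strictly increasing in $c$. So these two sets are disjoint, and \eqref{eq:local} gives
\[
\mu_{\rho_0}(T_0(E))\ge\mu_{\rho_1}(\tau_{\rho_1}(E_1))+\mu_{\rho_2}(\tau_{\rho_2}(E_2))\ge\eta(E).
\]
This proves the claim. Proposition \ref{prop:barrier} now gives a solution $\rho'\ge\max(\rho_1,\bar\rho)$. By maximality $\rho'=\bar\rho$ in $\bar\Omega$, and (3) follows.
\end{proof}

\subsection{Overshooting is never needed}
For the targets considered in \cite{GS}, nothing is gained by allowing it, in any of the classes $\mathcal A(\delta)$.

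\begin{cor}\label{cor:class}
Let $D$ be planar or countable, and let $\delta>0$. If $\rho\in\mathcal A(\delta)$ satisfies \eqref{eq:super}, then $d_\rho\ge\delta M$ on $D$, and the solution $\bar\rho$ belongs to $\mathcal A(\delta)$.
\end{cor}

\begin{proof}
If $E$ is a neighborhood in $D$ of a point $P$, then $\tau_\rho(E)$ has positive measure. By Lemma \ref{lem:planar} it contains a point with only one supporting ellipsoid. Its focus $P'$ lies in $E$, and $d_\rho(P')\ge\delta M$. By continuity $d_\rho(P)\ge\delta M$. Finally, $\bar\rho\ge\rho$ implies $d_{\bar\rho}\ge d_\rho$.
\end{proof}

\subsection{The best constant in the energy condition}

\begin{theorem}\label{thm:sharp}
Let $\delta\ge1/\sqrt{24}$. For any target, condition \eqref{eq:K} implies that there is a solution in $\mathcal A(\delta)$. For every $K'>K(\delta)$ there are a target with two points and an intensity $f$ that is constant on a spherical cap, with $M^2\eta(D)=K'\|f\|_1$, such that no reflector in $\mathcal A(\delta)$ satisfies \eqref{eq:super}.
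\end{theorem}

\begin{proof}
We may assume $M=1$. Put $r_0=\sqrt{1+\delta^2}$ and $b=\delta+r_0$, so that $R=(b+1)/2\ge r_0$. Let
\[
\phi(r)=\frac{r+\sqrt{r^2-1}}{2r^5},\qquad\text{so that } K(\delta)^2=\phi(R).
\]
Since $\phi'/\phi=(r^2-1)^{-1/2}-5/r$, and $r_0^2\ge25/24$, the function $\phi$ decreases on $[r_0,\infty)$.

We show that $d_0=\delta$ defines a barrier of type (b). The first assertion then follows from Proposition \ref{prop:barrier}. Let $\rho$ be the minimum over a compact family with least parameter $\delta$. Then $\rho\le R$ by Proposition \ref{prop:ell}(1). At a point of differentiability, take a supporting ellipsoid of the family, with parameter $d\ge\delta$, and let $c'=d+\sqrt{d^2+1}$. We have $c'\ge c$ and $c'\ge b$. By Proposition \ref{prop:ell}(2),
\begin{equation}\label{eq:gam}
\gamma^2\ge\frac{d}{2\rho(1-\rho/c')}=\frac{c'^2-1}{4\rho(c'-\rho)} .
\end{equation}
If $\rho\ge r_0$, we write
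\[
\frac{c'^2-1}{c'-\rho}=2\rho+(c'-\rho)+\frac{\rho^2-1}{c'-\rho}\ge2\rho+2\sqrt{\rho^2-1},
\]
and obtain $\gamma^2/\rho^4\ge\phi(\rho)\ge\phi(R)$. If $\rho\le r_0$, the right side of \eqref{eq:gam} increases with $c'\ge b$, because its derivative has the sign of $c'^2-2\rho c'+1$, and $b$ is the larger root of $s^2-2r_0s+1$. Moreover $\rho^5(b-\rho)$ increases for $\rho\le5b/6$, and $r_0\le5b/6$ since $\delta\ge1/\sqrt{24}$. Hence
\[
\frac{\gamma^2}{\rho^4}\ge\frac{b^2-1}{4\rho^5(b-\rho)}\ge\frac{b^2-1}{4r_0^5(b-r_0)}=\phi(r_0)\ge\phi(R).
\]
Thus $\mu_\rho(\bar\Omega)\ge K(\delta)\|f\|_1\ge\eta(D)$, as required.

For the second assertion, take unit vectors $P_0,P_1$ with $P_0\cdot P_1=1/R$, and a measure $\eta$ with support $\{P_0,P_1\}$, total mass $K'$, and $\eta(\{P_1\})>K(\delta)$. Let $f$ be constant on the cap of radius $s$ centered at $P_0$, with $\|f\|_1=1$. Suppose that, for a sequence $s\to0$, some $\rho\in\mathcal A(\delta)$ satisfies \eqref{eq:super}. By Corollary \ref{cor:class}, $c_\rho\ge b$. So $\rho$ is Lipschitz uniformly in $s$, by \eqref{eq:grad}. At a point $x\in\tau_\rho(P_0)$ we have $\rho(x)\ge\rho_{b,P_0}(x)=R-o(1)$. Hence $\rho\ge R-o(1)$ on the whole cap.

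Let $G(x,r)=r^{-2}\cos\theta$, where $2\theta$ is the angle at $rx$ of the triangle with vertices $O$, $rx$, $P_1$. On $\tau_\rho(P_1)$ we have $\gamma/\rho^2=G(x,\rho(x))$ a.e. As $G$ is continuous for $r>1$ and $G\le r^{-2}$, letting $s\to0$ gives
\[
\eta(\{P_1\})\le\sup_{r\ge R}G(P_0,r).
\]
Differentiating $\cos2\theta=(r-P_0\cdot P_1)/|rP_0-P_1|$, we find
\[
\partial_r\log G(P_0,r)=-\frac2r+\frac{\sin^2\theta}{|rP_0-P_1|}.
\]
For $r\ge R$ we have $\sin^2\theta\le1/2$. Also $|rP_0-P_1|\ge r\sqrt{1-R^{-2}}>r/4$, since $R>1.1$. So the supremum equals $G(P_0,R)$. There $|RP_0-P_1|=\sqrt{R^2-1}$, and Proposition \ref{prop:ell}(2) gives $G(P_0,R)=K(\delta)$. This is a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\subsection{Reflectors far from the source}
Let $\Omega$ be $S^2$ or an open subset of $S^2$ with Lipschitz boundary. Fix $\alpha\ge0$, with $\alpha=0$ if $\Omega=S^2$. Put $f_0=\dist(x,\partial\Omega)^\alpha$ in $\Omega$, so that $f_0=1$ if $\alpha=0$. A Lambertian source on a hemisphere is comparable to $f_0$ with $\alpha=1$.

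For smooth functions $\varphi\ge0$ and $W$ with $|\nabla W|\le A$ we have
\begin{equation}\label{eq:trace}
-\int_\Omega f_0\,\varphi\,\Delta W\le C_1\int_\Omega f_0\,(|\nabla\varphi|+\varphi),\qquad C_1=C_1(\Omega,\alpha).
\end{equation}
Indeed, after integration by parts it remains to bound $\int_{\partial\Omega}\varphi$ if $\alpha=0$, and $\int_\Omega\dist(x,\partial\Omega)^{\alpha-1}\varphi$ if $\alpha>0$. A partition of unity and a bi-Lipschitz flattening of $\partial\Omega$ reduce this to the inequalities $\varphi(0)\le\int_0^\infty|\varphi'|\,dy$ and $\alpha\int_0^\infty y^{\alpha-1}\varphi\,dy\le\int_0^\infty y^\alpha|\varphi'|\,dy$ for compactly supported functions of one variable.

Let $M=1$, and let $c_0,c_1\in C(D)$ with $3\le c_0\le c_1$. For $0\le t\le1$ put
\[
k_P=\rho_{c_1(P),P}-\rho_{c_0(P),P},\qquad \ell_P=\rho_{c_0(P),P}+t\,k_P,\qquad U(x,t)=\min_{P\in D}\ell_P(x,t),
\]
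\[
v=U(\cdot,1)-U(\cdot,0),\qquad a_0=\partial_tU(\cdot,0^+),\qquad a_1=\partial_tU(\cdot,1^-).
\]
Since $U$ is concave and nondecreasing in $t$, we have $a_0\ge v\ge a_1\ge0$. The following estimate will control the dependence of \eqref{eq:mu} on the normal.

\begin{lem}\label{lem:key}
There is $C=C(\Omega,\alpha)$ such that
\[
\int_\Omega f_0\,v\,|\nabla v|\le C\int_\Omega f_0\,(a_0-a_1+v^2).
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:ell}(4), $|\nabla\ell_P|\le A$, $\Delta\ell_P\le A$ and $|\nabla k_P|\le Ak_P$. For $\beta>0$ let
\[
U_\beta=-\frac1\beta\log\int_De^{-\beta\ell_P}\,d\eta(P).
\]
This function is smooth. Since $D=\supp\eta$, it converges uniformly to $U$ as $\beta\to\infty$. Take means $\langle\cdot\rangle$, variances and covariances with respect to the probability measure proportional to $e^{-\beta\ell_P}d\eta(P)$. Then $\nabla U_\beta=\langle\nabla\ell\rangle$, $\partial_tU_\beta=\langle k\rangle$, and
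\begin{gather*}
\partial_t^2U_\beta=-\beta\operatorname{Var}(k),\qquad \Delta U_\beta=\langle\Delta\ell\rangle-\beta\big\langle|\nabla\ell-\langle\nabla\ell\rangle|^2\big\rangle,\\
\nabla\partial_tU_\beta=\langle\nabla k\rangle-\beta\operatorname{Cov}(k,\nabla\ell).
\end{gather*}
By the Cauchy--Schwarz inequality,
\[
|\nabla\partial_tU_\beta|\le A\,\partial_tU_\beta+(-\partial_t^2U_\beta)^{1/2}(A-\Delta U_\beta)^{1/2}.
\]
Fix $0<s<1/2$ and set
\[
V=\int_s^{1-s}\partial_tU_\beta\,dt,\qquad \Theta=-\int_s^{1-s}\partial_t^2U_\beta\,dt,\qquad W=\int_s^{1-s}U_\beta\,dt .
\]
Integrating in $t$ gives $|\nabla V|\le AV+\Theta^{1/2}(A-\Delta W)^{1/2}$. Hence, for $\lambda>0$,
\[
V|\nabla V|\le AV^2+\frac{\Theta}{4\lambda}+\lambda V^2(A-\Delta W).
\]
Multiply by $f_0$, integrate, and use \eqref{eq:trace} with $\varphi=V^2$. With $\lambda=1/(4C_1)$ the resulting gradient term is absorbed on the left, and
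\begin{equation}\label{eq:smooth}
\int_\Omega f_0\,V|\nabla V|\le C\int_\Omega f_0\,(\Theta+V^2).
\end{equation}
By concavity in $t$,
\[
\partial_tU_\beta(\cdot,s)\le\frac{U_\beta(\cdot,s)-U_\beta(\cdot,0)}s\le a_0+o(1)
\]
uniformly as $\beta\to\infty$. In the same way $\partial_tU_\beta(\cdot,1-s)\ge a_1-o(1)$. So $\Theta\le a_0-a_1+o(1)$. Let $\beta\to\infty$ and then $s\to0$. The functions $V$ are uniformly Lipschitz and converge uniformly to $v$. The left side of \eqref{eq:smooth} equals $\frac12\int_\Omega f_0|\nabla(V^2)|$, which is lower semicontinuous under this convergence. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:unique}
Suppose that $f/f_0$ is bounded between two positive constants in $\Omega$, and $f=0$ outside $\Omega$. There is $e_0>0$, depending only on $f$, such that the solution is unique for every target and every $\eta$ with $M^2\eta(D)\le e_0$.
\end{theorem}

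\begin{proof}
Let $M=1$ and $L=\eta(D)^{-1/2}$. Constants $C$ depend only on $f$, and $L$ is assumed large. Let $\rho_0$ be a solution and let $\rho_1=\bar\rho\ge\rho_0$. Denote their focal functions by $c_0\le c_1$, and put $w=c_1-c_0$. By \eqref{eq:apriori}, $c_0\ge3$ and $L/C\le\rho_j\le CL$. We can thus use the notation above, with $U(\cdot,j)=\rho_j$ and $v=\rho_1-\rho_0$.

If $(x,P)\in\Gamma_{\rho_0}$, then $\ell_P(x,\cdot)$ touches $U(x,\cdot)$ from above at $t=0$, so $k_P(x)\ge a_0(x)$. Similarly $k_P(x)\le a_1(x)$ on $\Gamma_{\rho_1}$. Write $\gamma_j$ for the value of $\gamma$ on $\rho_j$. By Proposition \ref{prop:ell}(3), for a.e.\ $x$,
\begin{align*}
w(P)&\ge2\gamma_0(x)^2k_P(x)\ge2\gamma_0(x)^2a_0(x)&&\text{if }(x,P)\in\Gamma_{\rho_0},\\
w(P)&\le2\gamma_1(x)^2k_P(x)\le2\gamma_1(x)^2a_1(x)&&\text{if }(x,P)\in\Gamma_{\rho_1}.
\end{align*}
Integrate these inequalities against plans for $\rho_0$ and $\rho_1$. With
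\[
\omega(r,q)=r\,(r^2+|q|^2)^{-3/2},\qquad\omega_j=\omega(\rho_j,\nabla\rho_j)=\gamma_j^3/\rho_j^2,
\]
we obtain $2\int f\omega_0a_0\le\int w\,d\eta\le2\int f\omega_1a_1$. Therefore
\begin{equation}\label{eq:mono}
\int f\big[\omega_0(a_0-v)+\omega_1(v-a_1)+(\omega_0-\omega_1)v\big]\le0 .
\end{equation}
On the convex set $L/C\le r\le CL$, $|q|\le A$, we have
\[
\omega\ge\frac1{CL^2},\qquad\partial_r\omega\le-\frac1{CL^3},\qquad|\nabla_q\omega|\le\frac C{L^4}.
\]
Hence $\omega_0-\omega_1\ge v/(CL^3)-C|\nabla v|/L^4$. Now \eqref{eq:mono} and Lemma \ref{lem:key} give
\[
\frac1{L^2}\int f(a_0-a_1)+\frac1{L^3}\int fv^2\le\frac C{L^4}\int fv|\nabla v|\le\frac C{L^4}\int f(a_0-a_1+v^2).
\]
For $L$ large this forces $v=0$ in $\bar\Omega$.
\end{proof}

\subsection{Failure of uniqueness}
Neither hypothesis of Theorem \ref{thm:unique} can be dropped.

\begin{theorem}\label{thm:nonunique}
\begin{enumerate}
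\item There are an intensity equal to $1$ on a spherical cap and a point mass $\eta$ for which there are at least two solutions.
\item Let $\Omega\subseteq S^2$ be open and nonempty, and let $P_1,P_2$ be linearly independent. For $f$ in a dense $G_\delta$ subset of $\mathcal F=\{f\in L^1(\Omega):f\ge1\}$, there are measures $\eta_n$ on $D=\{P_1,P_2\}$, with $\eta_n(D)\to0$, each of which has at least two solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(3), uniqueness fails as soon as there are a solution $\rho$ and a reflector $\rho'>\rho$ satisfying \eqref{eq:super}.

(1) Let $|P_1|=1$, and let $G$ be as in the proof of Theorem \ref{thm:sharp}. As $x\to P_1$ we have $G(x,1/2)\to0$ and $G(x,2)\to1/4$. Fix $x_0\ne P_1$ with $G(x_0,1/2)<G(x_0,2)$. Let $\rho<\rho'$ be the ellipsoids with foci $O,P_1$ through $x_0/2$ and $2x_0$. If $f=1$ on a small cap $\Omega$ centered at $x_0$, then $\mu_\rho(\bar\Omega)<\mu_{\rho'}(\bar\Omega)$. Take $\eta=\mu_\rho(\bar\Omega)\delta_{P_1}$.

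(2) For $c=(c_1,c_2)$ let $\rho_c=\min_i\rho_{c_i,P_i}$. Let $z_i(f,c)$ be the $\mu_{\rho_c}$-measure of the cell where $\rho_c=\rho_{c_i,P_i}$. It is a bounded linear functional of $f$. By \eqref{eq:ell}, the two cells meet in the null set
\[
\Sigma=\{x\in S^2:x\cdot q=\beta_1c_1-\beta_2c_2\},\qquad q=\beta_1P_1-\beta_2P_2\neq0,
\]
where $\beta_i=1/(c_i^2-|P_i|^2)$. Let $\mathcal G_n$ be the set of $f\in\mathcal F$ for which there are $c,c'$ with
\[
n+M<c_i<c_i',\qquad0<z_i(f,c)<z_i(f,c'),\qquad i=1,2 .
\]
For such $f$, uniqueness fails for $\eta_n=\sum z_i(f,c)\delta_{P_i}$, and $\eta_n(D)\le4\|f\|_1/n^2$. The set $\mathcal G_n$ is open. By Baire's theorem it suffices to show that it is dense.

Choose $X$ with $X/|X|\in\Omega$ and $|X|>n+M$, outside the plane through $O,P_1,P_2$, and with $|X-P_1|\ne|X-P_2|$. Put $c_i=|X|+|X-P_i|$, so that $c_1\ne c_2$. Then $\Sigma$ is a nondegenerate circle through $X/|X|$ that separates the two cells. Since $q$ is not parallel to $P_1$, the function $\rho_c$ is not constant on any arc of $\Sigma$. Let $\gamma_i$ be the value of $\gamma$ on $\rho_{c_i,P_i}$, and let $\lambda=\gamma_1/\gamma_2$. By Proposition \ref{prop:ell}(2),
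\[
\lambda^2=\frac{\beta_2}{\beta_1}\,\frac{c_2-\rho_c}{c_1-\rho_c}\qquad\text{on }\Sigma .
\]
So there are $x,y\in\Sigma\cap\Omega$ with $\lambda(x)<\lambda(y)$. Choose $w_1,w_2>0$ with $\lambda(x)^2<w_1/w_2<\lambda(y)^2$, and let $c'=c+s(w_1,w_2)$.

By Proposition \ref{prop:ell}(3), for small $s>0$ the point $x$ is interior to the second cell of $c'$, and $y$ is interior to the first. Hence there is a nonempty open set $A_s\subseteq\Omega$, within distance $s$ of $x$, that lies in the first cell of $c$ and in the second cell of $c'$. There is a similar set $B_s$ near $y$, with the cells interchanged. Write $J_s(h)=z(h,c')-z(h,c)\in\R^2$. As $s\to0$,
\[
J_s\Big(\frac{1_{A_s}}{|A_s|}\Big)\to\frac{\gamma_2(x)}{\rho_c(x)^2}\,(-\lambda(x),1),\qquad J_s\Big(\frac{1_{B_s}}{|B_s|}\Big)\to\frac{\gamma_2(y)}{\rho_c(y)^2}\,(\lambda(y),-1).
\]
Since $\lambda(x)<\lambda(y)$, some convex combination of these limits has both entries positive. Let $h_s$ be the same combination of the two functions, so that $\|h_s\|_1=1$. For fixed $f\in\mathcal F$ we have $J_s(f)\to0$ by dominated convergence. Thus, for any $\epsilon>0$, $f+\epsilon h_s\in\mathcal G_n$ when $s$ is small.
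\end{proof}

\section{The far field case}\label{sec:far}

Now $\eta$ is a finite measure on $S^2$, and the target is its support $\Omega^*$, which may meet $\bar\Omega$. A far field reflector is a bounded positive function $\rho$ on $\bar\Omega$ that is supported at each point by a paraboloid $d/(1-x\cdot m)$ with $m\in\Omega^*$. If $\Omega^*$ is a single point, the problem is solved by one paraboloid, whose measure is proportional to $d^{-2}$. We therefore assume that $\Omega^*$ has at least two points.

The function $d_\rho(m)=\sup_{\bar\Omega}\rho(x)(1-x\cdot m)$ is positive and continuous, and
\[
\frac1{\rho(x)}=\max_{m\in\Omega^*}\frac{1-x\cdot m}{d_\rho(m)} .
\]
This formula extends $\rho$ to the radial function of a convex body. Where $\rho$ is differentiable, the supporting direction $m=T_\rho(x)$ is determined by the law of reflection, and $\gamma^2=(1-x\cdot m)/2=d_\rho(m)/(2\rho)$. Therefore
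\begin{equation}\label{eq:product}
f\rho^{-5/2}\,dx=\sqrt2\;d_\rho(T_\rho(x))^{-1/2}\,d\mu_\rho .
\end{equation}
We call $\rho$ a solution if $\mu_\rho(T_\rho^{-1}(E))=\eta(E)$ for all Borel sets $E$.

\begin{theorem}\label{thm:far}
For every nonnegative $f\in L^1(S^2)$ with $\|f\|_1>0$, and every such $\eta$, there is exactly one solution. Moreover, if $\rho_0,\rho_1$ are the solutions for two measures with the same support and $\eta_0\le\lambda\eta_1$, then $\rho_1\le\sqrt\lambda\,\rho_0$.
\end{theorem}

\begin{proof}
Dilate $\eta$ to the target $n\Omega^*$, and let $\rho_n$ be a near field solution given by Theorem \ref{thm:main}. By \eqref{eq:apriori}, $d_{\rho_n}$ and $\rho_n$ have positive lower bounds independent of $n$. Take disjoint closed caps $B_1,B_2$ of positive $\eta$-measure. By \eqref{eq:super} and Proposition \ref{prop:ell}(1),
\[
\eta(B_j)\le4\|f\|_1\Big/\min_{m\in B_j\cap\Omega^*}d_{\rho_n}(nm)^2 .
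\]
So there are $m_j^n\in B_j$ with $\rho_n(x)(1-x\cdot m_j^n)\le C$ on $S^2$, for $j=1,2$. Hence the $\rho_n$ are uniformly bounded, and by Lemma \ref{lem:compact} we may assume that $\rho_n\to\rho$ uniformly.

Regard plans for $\rho_n$ as measures on $\bar\Omega\times\Omega^*$. A subsequence converges weakly to a measure $\pi$ with marginals $\mu_\rho$ and $\eta$. The supporting ellipsoids of $\rho_n$ have parameters bounded between positive constants, so their eccentricities tend to $1$. As in Lemma \ref{lem:limit}, it follows that for each $(x,m)\in\supp\pi$ a paraboloid with axis $m$ supports $\rho$ at $x$. Thus $\rho$ is a far field reflector and $\pi$ is concentrated on the graph of $T_\rho$. So $\rho$ is a solution.

It remains to prove the comparison, which for $\lambda=1$ gives uniqueness. Write $d_j=d_{\rho_j}$ and $T_j=T_{\rho_j}$. Let $t=\max_{\bar\Omega}\rho_1/\rho_0$, so that $d_1\le t\,d_0$. For $0<s<t$ put
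\[
U=\{x\in\bar\Omega:\rho_1>s\rho_0\},\qquad V=\{m\in\Omega^*:d_1>s\,d_0\}.
\]
If $x\in U$ and $m=T_0(x)$, then $d_1(m)\ge\rho_1(x)(1-x\cdot m)>s\,d_0(m)$. If $m=T_1(x)\in V$, then $\rho_1(x)(1-x\cdot m)=d_1(m)>s\rho_0(x)(1-x\cdot m)$. Thus $T_0(U)\subseteq V$ and $T_1^{-1}(V)\subseteq U$. By \eqref{eq:product},
\begin{align*}
\int_Uf\rho_0^{-5/2}\,dx&\le\sqrt2\int_Vd_0^{-1/2}\,d\eta_0\le\lambda\sqrt{2t}\int_Vd_1^{-1/2}\,d\eta_1\\
&\le\lambda\sqrt t\int_Uf\rho_1^{-5/2}\,dx\le\lambda\,t^{1/2}s^{-5/2}\int_Uf\rho_0^{-5/2}\,dx .
\end{align*}
The first integral is positive, because $U$ is nonempty and open in the support of $f\,dx$. Letting $s\to t$ we get $t^2\le\lambda$.
\end{proof}

\end{document}
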